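\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{label=\upshape(\alph*),leftmargin=*}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Cb}{\mathrm{C}_{\mathrm{b}}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}}
\newcommand{\Cinf}{\mathrm{C}^{\infty}}
\newcommand{\tco}{\tau_{\mathrm{co}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
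\newcommand{\tn}[1]{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert#1\rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Arg}{Arg}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Sums of squares and holomorphy]{Sums of squares of generators of bi-continuous groups and their relation to holomorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Lunardi's question of when the sum of the squares of two group generators generates a holomorphic semigroup. For isometric groups on uniformly convex spaces it does so as soon as it generates a semigroup. Our main result is that this fails completely on spaces of continuous functions, even for the flows of two divergence-free vector fields on $\R^3$ which are bounded with all their derivatives. Any two operators of the resulting bi-continuous semigroup have distance $2$, and on every $L^p$ the spectrum of the generator is the largest one that a symmetric Markov semigroup can have. On the three-dimensional torus, holomorphy can be lost although H\"ormander's condition fails only on a circle.
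\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the regularity of semigroups that are built from groups by taking squares. If $A$ generates a group of operators, then $A^2$ generates a cosine family by d'Alembert's formula, and a semigroup by the Weierstra{\ss} formula. The Gaussian kernel in the latter shows that this semigroup is holomorphic in the right half-plane. This is classical for strongly continuous groups on Banach spaces \cite{ABHN11}, and Kruse and Seifert \cite[Sections 6.3, 6.4]{KS26} recently derived both formulas for bi-continuous families. However, the diffusion operators on spaces of bounded continuous functions that motivate the theory of bi-continuous semigroups involve several squares. In 2003, Lunardi asked under which conditions
\[
\overline{A^2+B^2}
\]
generates a holomorphic semigroup, and also which regularising properties bi-continuous semigroups have. Both questions are listed as open in \cite[Problems 4, 10]{MRV24}.

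The known positive results in the supremum norm rest on a finiteness condition for the commutators of $A$ and $B$. They cover representations of Lie groups, see \cite{Rob91}, vector fields fulfilling H\"ormander's condition on compact manifolds \cite{JS86} and, more generally, vector fields whose iterated brackets span a finitely generated module over the smooth functions with bounded derivatives \cite{KS87,Kus03}. Without any such condition, a symmetric Markov semigroup is holomorphic on $L^p$, $1<p<\infty$, of angle $\frac{\pi}{2}-\varphi_p$ where $\varphi_p\coloneqq\arcsin|1-\frac{2}{p}|$, see \cite{LP95}, and its negative generator has a bounded holomorphic functional calculus on every sector of angle larger than $\varphi_p$, see \cite{CD17}. These angles are optimal for the Ornstein--Uhlenbeck semigroup \cite{Wei79,Epp89,GMMST01}, which is not holomorphic on $L^1$ \cite[Section 4.3]{Dav89}. Similar effects occur for Neumann Laplacians on irregular domains \cite{Kun02}. In these examples either the drift is unbounded or the geometry is singular. There are also sub-Laplacians on solvable Lie groups whose $L^p$-multipliers have to be holomorphic near a point \cite{CM96}, but their heat semigroups are holomorphic on every $L^p$, including $L^1$.

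This leaves the question of whether finiteness conditions are needed at all if the groups are isometric, or if they come from smooth volume preserving flows. We show that the answer depends on the space. On uniformly convex spaces no condition on commutators is needed (Theorem \ref{thm:uc}). In the supremum norm, on the other hand, no regularity in time survives. More precisely, we consider
\[
\partial_x^2+\bigl(\partial_y+a(x,y)\partial_z\bigr)^2
\]
on $\R^3$. For a generic Schwartz function $a$, the associated bi-continuous semigroup on $\Cb(\R^3)$ fulfils $\norm{S(t)-S(s)}=2$ for all $t\neq s$. Moreover, for every $p\neq 2$ the $L^p$-spectrum of the negative generator is the whole closed sector of angle $\varphi_p$, and every bounded continuous $L^p$-multiplier is holomorphic in this sector (Theorem \ref{thm:main}). The same can happen on a compact manifold of dimension four (Remark \ref{rem:T4}). On the three-dimensional torus we prove that holomorphy in the supremum norm persists under small perturbations of $a$ if and only if H\"ormander's condition holds everywhere (Theorem \ref{thm:torus}). To the best of our knowledge, no sum of squares of smooth vector fields on a compact manifold was known to generate a non-holomorphic semigroup. We do not obtain a criterion for arbitrary pairs $(A,B)$, and the case of vector fields on surfaces remains open.

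The idea behind the examples is as follows. The first two coordinates of the diffusion perform a planar Brownian motion. We let $a$ be concentrated on $N$ slits, in such a way that the net numbers of crossings of these slits are stored in different digits of the single coordinate $z$. Winding numbers of planar Brownian motion have Cauchy limit laws \cite{Spi58,PY86}. Accordingly, the digits of $z$ behave like $N$ independent Cauchy processes, and for large $N$ these reveal the elapsed time. Smoothness is no obstacle because multiplying $a$ by a small constant only rescales $z$. The proof is analytic and does not use the limit laws.

We treat uniformly convex spaces in Section \ref{sect:uc}, and introduce the semigroups belonging to the operators above in Section \ref{sect:fields}. Section \ref{sect:magnetic} contains the central estimate, which concerns magnetic Laplacians. In Section \ref{sect:universal}, we use it to show that a generic coefficient $a$ is \emph{universal}, in the sense that its semigroup contains approximate copies of the Poisson semigroups on all tori $\T^N$. Universality is related to functional calculus, spectrum and holomorphy in Section \ref{sect:relations}. The results described above are then collected in Section \ref{sect:applications}, together with a consequence for integrated cosine families.

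\section{Sums of squares on uniformly convex spaces}
\label{sect:uc}

All Banach spaces are complex, and $\calL(X)$ denotes the space of bounded linear operators on $X$. For $0<\theta\leq\frac{\pi}{2}$ we set $\Sigma_\theta\coloneqq\{\lambda\in\C\setminus\{0\}\;|\;|\arg\lambda|<\theta\}$.

\begin{definition}
A semigroup $(S(t))_{t\geq 0}$ in $\calL(X)$ is called \emph{holomorphic of angle} $\theta\in(0,\frac{\pi}{2}]$ if it has a holomorphic extension $\Sigma_\theta\to\calL(X)$ which is bounded on bounded subsets of $\Sigma_{\theta'}$ for all $\theta'<\theta$. It is called \emph{holomorphic} if this holds for some $\theta$.
\end{definition}

If $A$ generates a strongly continuous group of isometries $(U_A(t))_{t\in\R}$, then $A^2$ generates a contraction semigroup, and the Weierstra{\ss} formula reads
\begin{equation}\label{eq:weierstrass}
\euler^{tA^2}x=\E\, U_A(\xi)x\quad(t\geq0,\,x\in X)
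\end{equation}
where $\xi$ is a centred Gaussian variable of variance $2t$, see \cite[Section 3.7]{ABHN11}. The following result adapts the way in which Pisier \cite{Pis82} derives holomorphy from the geometry of the space.

\begin{theorem}\label{thm:uc}
Let $X$ be a uniformly convex Banach space and let $A$ and $B$ generate strongly continuous groups of isometries on $X$. If $D\coloneqq D(A^2)\cap D(B^2)$ and $(\id-A^2-B^2)D$ are dense, then $\overline{A^2+B^2}$ generates a holomorphic semigroup.
\end{theorem}

\begin{proof}
By Chernoff's product formula \cite[Theorem III.5.2]{EN00}, $\overline{A^2+B^2}$ generates a contraction semigroup $(S(t))_{t\geq0}$, and $S(t)$ is the strong limit of the operators
\[
T_n\coloneqq\bigl(\euler^{tA^2/(2n)}\euler^{tB^2/n}\euler^{tA^2/(2n)}\bigr)^n .
\]
This product is a palindrome. Hence, by \eqref{eq:weierstrass}, there is a random invertible isometry $V$ with $T_nx=\E\,Vx=\E\,V^{-1}x$ for all $x\in X$.

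Choose $0<\delta\leq\frac1{16}$ such that $\norm{u-v}\leq\frac12$ whenever $\norm{u},\norm{v}\leq1$ and $\norm{u+v}\geq2-2\sqrt\delta$. Let $\norm{x}=1$ and $y\coloneqq T_nx$. If $\norm{y}\leq1-\delta$, then $\norm{x-T_n^2x}\leq2-\delta$. Otherwise, let $x'$ be a norming functional of $y$. By Markov's inequality, $\re x'(Vx)\geq1-\sqrt\delta$ with probability at least $1-\sqrt\delta$, and on this event $\norm{Vx-y}\leq\frac12$. Thus,
\[
\norm{x-T_n^2x}=\norm{\E(x-V^{-1}y)}\leq\E\norm{Vx-y}\leq\tfrac12+2\sqrt\delta\leq1 .
\]
Letting $n\to\infty$, we get $\norm{\id-S(2t)}\leq2-\delta$ for all $t>0$. By \cite{Kat70}, a strongly continuous semigroup with $\limsup_{t\to0+}\norm{\id-S(t)}<2$ is holomorphic.
\end{proof}

\section{Sums of squares of vector fields}
\label{sect:fields}

Let $\T\coloneqq\R/2\pi\Z$. From now on, either $\Omega=\R^3$ and $a$ belongs to the space $\calS(\R^2)$ of real-valued Schwartz functions, or $\Omega=\T^3$ and $a$ belongs to the space $\Cinf(\T^2)$ of real-valued smooth functions. Functions on tori are identified with periodic functions. We write points of $\Omega$ as $(w,z)$ with $w=(x,y)$, equip $\Omega$ with the Lebesgue measure $|\cdot|$, and set
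\[
X_p\coloneqq L^p(\Omega)\quad(1\leq p<\infty),\qquad X_\infty\coloneqq\Cb(\Omega).
\]
We denote by $\calD$ the space of complex-valued Schwartz functions on $\R^3$ or of smooth functions on $\T^3$, respectively. Bi-continuity refers to the compact-open topology $\tco$ on $\Cb(\Omega)$, see \cite[Section 4]{KS26}. Consider the vector fields
\[
A\coloneqq\partial_x,\qquad B_a\coloneqq\partial_y+a(x,y)\partial_z .
\]
Their flows are complete and preserve volume. So they induce groups of isometries on all $X_p$, which are strongly continuous for $p<\infty$ and locally $\tco$-bi-continuous for $p=\infty$.

\begin{remark}\label{rem:hormander}
We have $[A,B_a]=(\partial_xa)\partial_z$, and $[A,f\partial_z]=(\partial_xf)\partial_z$ and $[B_a,f\partial_z]=(\partial_yf)\partial_z$ for smooth $f=f(x,y)$. \emph{H\"ormander's condition} at $(w,z)$ means that $A$, $B_a$ and their iterated brackets span the tangent space at this point. Hence, it holds if and only if $\partial_xa$ is not \emph{flat} at $w$, i.e.\ does not vanish to infinite order there.
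\end{remark}

Let $W=(W^1,W^2)$ be a planar Brownian motion with generator $\Delta$, started at $0$. For $\xi=(w,z)\in\Omega$ and bounded Borel functions $f$ we set, using the Stratonovich integral,
\[
Z^\xi_t\coloneqq\Bigl(w+W_t,\;z+\int_0^ta(w+W_s)\circ\dd W^2_s\Bigr),\qquad S_a(t)f(\xi)\coloneqq\E f(Z_t^\xi).
\]
The following facts are standard.

\begin{proposition}\label{prop:semigroup}
The following assertions hold.
\begin{enumerate}
\item $(S_a(t))_{t\geq0}$ induces a semigroup of positive contractions on $X_p$, which is strongly continuous for $p<\infty$ and locally $\tco$-bi-continuous for $p=\infty$. Its generator $G_p$ (the bi-generator if $p=\infty$) coincides with $A^2+B_a^2$ on $\calD$, and $G_p=\overline{A^2+B_a^2}$ for $p<\infty$.
\item $L_a\coloneqq-G_2$ is self-adjoint and non-negative, and $\int (S_a(t)f)g=\int f\,S_a(t)g$ for $f\in X_1$ and $g\in X_\infty$.
\item For $1<p<\infty$ the semigroup on $X_p$ is holomorphic of angle $\frac{\pi}{2}-\varphi_p$. For $p\in[1,\infty]\setminus\{2\}$ we have $\sigma(-G_p)\subseteq\overline{\Sigma_{\varphi_p}}$.
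\end{enumerate}
\end{proposition}

\begin{proof}
(a) $Z^\xi$ solves the Stratonovich equation driven by $A$ and $B_a$, which gives the semigroup law. The displacement $Z_t^\xi-\xi$ and its derivatives in $\xi$ have moments of all orders, bounded uniformly in $\xi$ and locally uniformly in $t$, and $\E|Z_t^\xi-\xi|^2\leq C(t+t^2)$, see \cite[Chapter 4]{Kun90}. This yields the bi-continuity and the invariance of $\calD$. Jensen's inequality and integration, first in $z$ and then in $w$, give the contractivity on $L^p$. By It\^o's formula, $S_a(t)f-f=\int_0^tS_a(s)(A^2+B_a^2)f\,\dd s$ for $f\in\calD$. For $p<\infty$, the dense invariant subspace $\calD$ is therefore a core for $G_p$. Since $A^2+B_a^2$ is dissipative on $D(A^2)\cap D(B_a^2)\supseteq\calD$, its closure is $G_p$ as well.

(b) follows from (a) because $-A^2-B_a^2$ is symmetric and non-negative on $\calD$.

(c) By \cite{LP95}, a symmetric sub-Markovian semigroup extends to a holomorphic semigroup of contractions on $L^p$ in the sector $\Sigma_{\pi/2-\varphi_p}$ for $1<p<\infty$. This implies the spectral inclusion. For $p\in\{1,\infty\}$ we have $\varphi_p=\frac\pi2$, and contractivity suffices.
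\end{proof}

For real-valued $v\in\Cinf(\T^2)$, the \emph{magnetic Laplacian} $H(v)\coloneqq-\partial_x^2-(\partial_y+\ii v)^2$ is the self-adjoint elliptic operator on $L^2(\T^2)$ with quadratic form
\[
\calE_v(u)\coloneqq\int_{\T^2}|\nabla_vu|^2,\qquad\nabla_vu\coloneqq\nabla u+\ii(0,v)u\quad(u\in H^1(\T^2)).
\]
For $b\in\Cinf(\T^2)$, $k\in\Z$ and smooth $u=u(w)$ we have
\begin{equation}\label{eq:fourier}
L_b(u\euler^{\ii kz})=(H(kb)u)\euler^{\ii kz}\quad\text{on }\T^3.
\end{equation}

\section{Magnetic Laplacians with concentrated fields}
\label{sect:magnetic}

We fix $N\in\N$ and identify $\T^2$ with $(-\pi,\pi]^2\subseteq\C$. For $1\leq j\leq N$ let $y_j\coloneqq j/N$. The \emph{$j$-th slit} is the segment $[-1,1]\times\{y_j\}$, with end points $w_j^\pm\coloneqq\pm1+\ii y_j$. The $2N$ discs $D_j^\pm$ of radius $\varrho\coloneqq1/(4N)$ around these points are pairwise disjoint. For $K\in\N$ we set
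\[
\varepsilon\coloneqq\tfrac{\varrho}{2}\euler^{-K^3}.
\]
We choose a smooth non-decreasing function $\sigma$ on $\R$ with $\sigma=0$ on $(-\infty,-\varepsilon]$ and $\sigma=1$ on $[\varepsilon,\infty)$, and a smooth real-valued function $\chi$ which agrees with $\one_{[-1,1]}$ outside the $\varepsilon$-neighbourhoods of $\pm1$. Then
\[
\omega_{j,K}(x,y)\coloneqq2\pi\chi(x)\sigma'(y-y_j)
\]
belongs to $\Cinf(\T^2)$, and it vanishes on $D_i^\pm$ for $i\neq j$. We write $|d|\coloneqq\sum_{j=1}^N|d_j|$ for $d\in\Z^N$.

The point of the next lemma is that no bound on the integers $n_{j,K}$ is assumed. The estimate on circles in its proof is the one behind the magnetic Hardy inequality of Laptev and Weidl \cite{LW99}.

\begin{lemma}\label{lem:magnetic}
Let $d\in\Z^N$ and $s>0$. For $K\in\N$ let $n_{j,K}\in\Z$, $\delta_{j,K}\in\R$ and $\tau_K>0$ be such that $K\delta_{j,K}\to d_j$ for all $j$ and $\tau_K/(\pi K)\to s$. Set $v_K\coloneqq\sum_{j=1}^N(n_{j,K}+\delta_{j,K})\omega_{j,K}$. Then
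\[
(1+\tau_KH(v_K))^{-1}\one\to(1+s|d|)^{-1}\one\quad\text{in }L^2(\T^2)\text{ as }K\to\infty .
\]
\end{lemma}

\begin{proof}
We mostly suppress the index $K$, and constants $C$ do not depend on $K$. Let $Z$ be the union of the open discs of radius $2\varepsilon$ around the points $w_j^\pm$. In $D_j^\pm$ we use polar coordinates $(r,\phi)$ centred at $w_j^\pm$.

(i) We remove the integers by a gauge transformation outside $Z$. Let
\[
h_j(x,y)\coloneqq2\pi\one_{[-1,1]}(x)\,(\sigma-\one_{(0,\infty)})(y-y_j).
\]
This function vanishes for $|y-y_j|\geq\varepsilon$. The squares $\{|x\mp1|\leq\varepsilon,\,|y-y_j|\leq\varepsilon\}$ lie in $Z$. Outside them, $h_j$ is smooth with gradient $(0,\omega_j)$, except for a jump of size $-2\pi$ when the $j$-th slit is crossed upwards. Next, fix $\psi\in\Cc^\infty((-\pi,\pi)^2)$, real-valued and equal to $1$ on $[-2,2]^2$, and let
\[
\vartheta_j(w)\coloneqq\psi(w)\Arg\frac{w-w_j^+}{w-w_j^-}
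\]
with the principal branch of the argument. This bounded function does not depend on $K$. It is smooth off the $j$-th slit and jumps by $2\pi$ when the slit is crossed upwards. Its gradient extends to a smooth vector field $\beta_j$ on $\T^2\setminus\{w_j^+,w_j^-\}$, with $|\beta_j|\leq r^{-1}+C$ in $D_j^\pm$ and $|\beta_j|\leq C$ elsewhere. Define
\[
U\coloneqq\exp\Bigl(-\ii\sum_{j=1}^N\bigl((n_j+\delta_j)h_j+\delta_j\vartheta_j\bigr)\Bigr).
\]
Across the $j$-th slit the sum jumps by $-2\pi n_j$. Hence, $U$ is smooth on a neighbourhood of $\T^2\setminus Z$, and there
\begin{equation}\label{eq:gauge}
\nabla_vU=-\ii U\sum_{j=1}^N\delta_j\beta_j .
\end{equation}
Further, $|U|=1$, and $U\to1$ almost everywhere as $K\to\infty$ because $\varepsilon\to0$ and $\delta_j\to0$.

(ii) We construct a trial function. Let $\kappa_j\coloneqq|\delta_j|+K^{-2}$, so that $q_j\coloneqq(2\varepsilon/\varrho)^{\kappa_j}\leq\euler^{-K}$. Let $f\coloneqq1$ outside the discs $D_j^\pm$ and
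\[
f\coloneqq\frac{\max\{(r/\varrho)^{\kappa_j}-q_j,\,0\}}{1-q_j}\quad\text{in }D_j^\pm .
\]
Then $f$ is Lipschitz continuous and vanishes on $Z$, and $0\leq f\leq(r/\varrho)^{\kappa_j}$ in $D_j^\pm$. Thus, $u_K\coloneqq Uf\in H^1(\T^2)$, and $u_K\to\one$ in $L^2(\T^2)$ by dominated convergence. By \eqref{eq:gauge},
\[
|\nabla_vu_K|^2=|\nabla f|^2+f^2\Bigl|\sum_{i=1}^N\delta_i\beta_i\Bigr|^2 .
\]
The last factor is at most $\delta_j^2r^{-2}+CK^{-2}r^{-1}$ in $D_j^\pm$, and at most $CK^{-2}$ outside the discs. Since
\[
\int_{D_j^\pm}|\nabla f|^2\leq\frac{\pi\kappa_j}{(1-q_j)^2}\qquad\text{and}\qquad\int_{D_j^\pm}\frac{\delta_j^2f^2}{r^2}\leq\frac{\pi\delta_j^2}{\kappa_j}\leq\pi\kappa_j,
\]
we obtain $\calE_v(u_K)\leq4\pi\sum_j|\delta_j|+CK^{-2}$. As $\norm{u_K}_2^2\to4\pi^2$, it follows that
\begin{equation}\label{eq:upper}
\limsup_{K\to\infty}\pi K\,\frac{\calE_v(u_K)}{\norm{u_K}_2^2}\leq|d| .
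\end{equation}

(iii) Let $\lambda_K$ be the smallest eigenvalue of $H(v)$. We claim that
\begin{equation}\label{eq:lower}
\liminf_{K\to\infty}\pi K\lambda_K\geq|d| .
\end{equation}
Let $g$ be a corresponding eigenfunction with $\norm{g}_2^2=4\pi^2$. It is smooth, and $\calE_v(g)=4\pi^2\lambda_K\to0$ by \eqref{eq:upper}. Almost everywhere, each directional derivative of $|g|$ is bounded in modulus by the corresponding component of $\nabla_vg$. By Poincar\'e's inequality, $|g|\to\one$ in $H^1(\T^2)$.

Fix a disc $D_j^\pm$ and set $P(r)\coloneqq\int_0^{2\pi}|g(r,\phi)|^2\,\dd\phi$. The trace theorem gives $P(\varrho)\to2\pi$. For $2\varepsilon\leq r\leq\varrho$, the circle of radius $r$ passes through the strip $\{|y-y_j|\leq\varepsilon\}$ twice, once where $\chi=1$ and once where $\chi=0$. So the integral of $v\,\dd y$ over this circle is $2\pi(n_j+\delta_j)$ up to sign. If $\alpha$ is a smooth real-valued function on $\T$ with mean $c$, then a gauge transformation to the constant $c$ and Parseval's identity show that
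\[
\int_0^{2\pi}|u'+\ii\alpha u|^2\,\dd\phi\geq\operatorname{dist}(c,\Z)^2\int_0^{2\pi}|u|^2\,\dd\phi\quad(u\in H^1(\T)).
\]
We apply this to the tangential component of $\nabla_vg$. For $K$ so large that $|\delta_j|\leq\frac12$, we get
\[
\calE_j^\pm\coloneqq\int_{D_j^\pm}|\nabla_vg|^2\geq\int_{2\varepsilon}^{\varrho}\int_0^{2\pi}\Bigl(\bigl(\partial_r|g|\bigr)^2+\frac{\delta_j^2}{r^2}|g|^2\Bigr)r\,\dd\phi\,\dd r .
\]
Let $P_0$ be the minimum of $P$ on $[2\varepsilon,\varrho]$. The integrand is at least $|\delta_j|\,\bigl|\partial_r|g|^2\bigr|$, so
\[
\calE_j^\pm\geq|\delta_j|(P(\varrho)-P_0).
\]
Keeping only its second term and using $\log(\varrho/(2\varepsilon))=K^3$, we also get $\calE_j^\pm\geq\delta_j^2K^3P_0$. If $|\delta_j|\geq K^{-2}$, then $|\delta_j|P_0\leq\calE_j^\pm/K$ and therefore
\[
(1+K^{-1})\calE_j^\pm\geq(|\delta_j|-K^{-2})P(\varrho).
\]
If $|\delta_j|<K^{-2}$, then this inequality is trivial. Summing over the $2N$ discs, we arrive at $\liminf_K4\pi^2K\lambda_K\geq4\pi|d|$, which is \eqref{eq:lower}.

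(iv) Let $\nu_K$ be the spectral measure of $\tau_KH(v)$ for the unit vector $u_K/\norm{u_K}_2$. By \eqref{eq:lower}, it is supported in $[s|d|-o(1),\infty)$, and by \eqref{eq:upper}, its mean is at most $s|d|+o(1)$. Hence, $\nu_K$ converges weakly to the Dirac measure at $s|d|$. This implies $\norm{((1+\tau_KH(v))^{-1}-(1+s|d|)^{-1})u_K}_2\to0$. Since $u_K\to\one$, the lemma follows.
\end{proof}

We now combine the $N$ slits in a single coefficient. Let
\[
b_{N,K}\coloneqq\sum_{j=1}^NK^{-j-1}\omega_{j,K},\qquad k_K(d)\coloneqq\sum_{i=1}^Nd_iK^i\quad(d\in\Z^N).
\]
Passing from $\T^N$ to $\T$ by lacunary frequencies is a classical device, see e.g.\ \cite{Bou83}.

\begin{corollary}\label{cor:digits}
Let $d\in\Z^N$, $s>0$ and $\tau_K/(\pi K)\to s$. Then
\[
\bigl((1+\tau_KL_{b_{N,K}})^{-1}-(1+s|d|)^{-1}\bigr)\euler^{\ii k_K(d)z}\to0\quad\text{in }L^2(\T^3)\text{ as }K\to\infty .
\]
\end{corollary}

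\begin{proof}
The coefficient of $\omega_{j,K}$ in $k_K(d)b_{N,K}$ is $n_{j,K}+\delta_{j,K}$ where
\[
n_{j,K}\coloneqq\sum_{i>j}d_iK^{i-j-1}\in\Z,\qquad\delta_{j,K}\coloneqq\sum_{i\leq j}d_iK^{i-j-1}.
\]
As $K\delta_{j,K}\to d_j$, the statement follows from \eqref{eq:fourier} and Lemma \ref{lem:magnetic}.
\end{proof}

\section{Universality}
\label{sect:universal}

We equip $\T^N$ with its Haar probability measure and write $e_d(\theta)\coloneqq\euler^{\ii d\cdot\theta}$ for $d\in\Z^N$. Let $\Lambda_N$ be the Fourier multiplier with $\Lambda_Ne_d=|d|e_d$. Then $\euler^{-t\Lambda_N}$ is the convolution with the $N$-fold product of the Poisson kernel of radius $\euler^{-t}$. For a measurable set $E\subseteq\Omega$ and a measurable map $\Theta\colon E\to\T^N$, we denote by $JF$ the function which equals $F\circ\Theta$ on $E$ and vanishes outside $E$.

\begin{definition}\label{defi:universal}
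The coefficient $a$ is called
\begin{enumerate}
\item \emph{universal} if for all $N\in\N$, $s>0$, $\varepsilon>0$ and finite sets $D\subseteq\Z^N$ there are $E$ with $0<|E|<\infty$ and $\Theta$ such that $\int Je_d=0$ for all $d\in D\setminus\{0\}$ and such that
\begin{equation}\label{eq:universal}
\bigl\|\bigl((1+tL_a)^{-1}-(1+s|d|)^{-1}\bigr)Je_d\bigr\|_2\leq\varepsilon|E|^{1/2}\quad(d\in D)
\end{equation}
holds with $t=1$.
\item \emph{asymptotically universal} if the same holds with some $t\in(0,\varepsilon)$ in place of $t=1$.
\end{enumerate}
\end{definition}

To verify these properties, we will find copies of the functions $b_{N,K}$ in $a$. Given $w_n\in\R^2$, $r_n>0$, $\eta_n\in(0,1]$ and real-valued $g_n\in\Cinf(\R)$, we set
\begin{equation}\label{eq:blowup}
a_n(w)\coloneqq\frac{a(w_n+w/r_n)-g_n(y)}{\eta_n},\qquad
\Phi_n(w,z)\coloneqq\Bigl(w_n+\frac{w}{r_n},\;\frac{1}{r_n}\Bigl(\eta_nz+\int_0^yg_n\Bigr)\Bigr).
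\end{equation}
The map $\Phi_n\colon\R^3\to\Omega$ is a local diffeomorphism with constant Jacobian. If $\Omega=\R^3$, then it is injective. If $\Omega=\T^3$, then it is injective on $Q_\ell\coloneqq[-\pi\ell,\pi\ell]^3$, $\ell\in\N$, as soon as $r_n>\ell$. In these cases, for a function $u$ on $Q_\ell$ we denote by $\Phi_{n*}u$ the function $u\circ\Phi_n^{-1}$ on $\Phi_n(Q_\ell)$, extended by zero.

\begin{lemma}\label{lem:blowup}
Let $b\in\Cinf(\T^2)$ and assume that $a_n\to b$ in $\mathrm{C}^1$ on compact subsets of $\R^2$. If $\Omega=\T^3$, assume in addition that $r_n\to\infty$. Then for all $\tau>0$, $c\in\R$ and $k\in\Z$,
\[
\limsup_{\ell\to\infty}\limsup_{n\to\infty}\frac{\norm{((1+\tau r_n^{-2}L_a)^{-1}-c)\Phi_{n*}(\one_{Q_\ell}\euler^{\ii kz})}_2}{|\Phi_n(Q_\ell)|^{1/2}}
\leq\frac{\norm{((1+\tau L_b)^{-1}-c)\euler^{\ii kz}}_{L^2(\T^3)}}{|\T^3|^{1/2}} .
\]
\end{lemma}

\begin{proof}
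We also write $L_b$ and $L_{a_n}$ for the differential expressions on $\R^3$. By the chain rule, $A(f\circ\Phi_n)=r_n^{-1}(Af)\circ\Phi_n$ and $B_{a_n}(f\circ\Phi_n)=r_n^{-1}(B_af)\circ\Phi_n$. Hence,
\begin{equation}\label{eq:intertwine}
r_n^{-2}L_a\Phi_{n*}f=\Phi_{n*}L_{a_n}f
\end{equation}
for smooth $f$ with support in the interior of $Q_\ell$. The function $u\coloneqq(1+\tau L_b)^{-1}\euler^{\ii kz}$ on $\T^3$ is smooth by \eqref{eq:fourier} and ellipticity. Choose smooth functions $\psi_\ell$ with support in the interior of $Q_\ell$, equal to $1$ on $Q_{\ell-1}$ and bounded in $\mathrm{C}^2$ uniformly in $\ell$. The functions
\[
(1+\tau L_b)(\psi_\ell u)-\one_{Q_\ell}\euler^{\ii kz}\qquad\text{and}\qquad\psi_\ell u-\one_{Q_\ell}u
\]
are uniformly bounded and vanish outside $Q_\ell\setminus Q_{\ell-1}$. So their $L^2$-norms are at most $C\ell^{-1/2}|Q_\ell|^{1/2}$. Further, $L_{a_n}(\psi_\ell u)\to L_b(\psi_\ell u)$ uniformly as $n\to\infty$. Using \eqref{eq:intertwine} and the contractivity of the resolvent, we obtain
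\[
\limsup_{n\to\infty}|\Phi_n(Q_\ell)|^{-1/2}\bigl\|(1+\tau r_n^{-2}L_a)^{-1}\Phi_{n*}(\one_{Q_\ell}\euler^{\ii kz})-\Phi_{n*}(\one_{Q_\ell}u)\bigr\|_2\leq2C\ell^{-1/2}.
\]
By periodicity, $|\Phi_n(Q_\ell)|^{-1/2}\norm{\Phi_{n*}(\one_{Q_\ell}(u-c\euler^{\ii kz}))}_2$ is equal to the right-hand side of the asserted inequality. The triangle inequality finishes the proof.
\end{proof}

Let $\calA$ be the closed subspace of the Fr\'echet space $\Cinf(\T^2)$ consisting of all $a$ for which $\partial_xa$ is flat at $0$. A subset of a Fr\'echet space is \emph{residual} if it contains a countable intersection of dense open sets. Residual sets are dense by Baire's theorem.

\begin{theorem}\label{thm:generic}
The following assertions hold.
\begin{enumerate}
\item The set of universal $a\in\calS(\R^2)$ for which H\"ormander's condition holds on $\R^3$ is residual in $\calS(\R^2)$.
\item The set of asymptotically universal $a\in\calA$ for which H\"ormander's condition holds outside the circle $\{0\}\times\T$ is residual in $\calA$.
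\end{enumerate}
\end{theorem}

\begin{proof}
For $b\in\Cinf(\T^2)$ and $n\in\N$ consider the inequality
\begin{equation}\label{eq:open}
\norm{a_n-b}_{\mathrm{C}^1([-n,n]^2)}<\tfrac1n
\end{equation}
with $a_n$ from \eqref{eq:blowup}. For fixed $w_n$, $r_n$, $\eta_n$ and $g_n$, it is an open condition on $a$. Let $\psi\in\Cc^\infty(\R^2)$ be real-valued and equal to $1$ near $[-n,n]^2$.

(i) Let $\Omega=\R^3$. For $r>0$ let $O(b,r,n)$ be the set of all $a\in\calS(\R^2)$ which fulfil \eqref{eq:open} with $r_n=r$, $g_n=0$ and some $w_n$ and $\eta_n$. This set is open. If $a$ has compact support and $|w_n|$ is large, then
\begin{equation}\label{eq:insert}
a+\eta\,(\psi b)(r(\,\cdot-w_n))
\end{equation}
belongs to $O(b,r,n)$ for all $\eta\in(0,1]$ and tends to $a$ as $\eta\to0$. So $O(b,r,n)$ is dense.

Let $a$ belong to $O(b_{N,K},r,n)$ for all $N,K,n\in\N$ and all rational $r>0$. Given $N$, $s$, $\varepsilon$ and $D$, choose squares $\tau_K$ of positive rational numbers with $\tau_K/(\pi K)\to s$. Fix $K$ so large that $k_K(d)\neq0$ for $d\in D\setminus\{0\}$ and that the norms in Corollary \ref{cor:digits} are less than $\varepsilon|\T^3|^{1/2}$ for $d\in D$. Lemma \ref{lem:blowup} applies with $b=b_{N,K}$, $\tau=\tau_K$ and $r_n=\sqrt{\tau_K}$. Set
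\[
E\coloneqq\Phi_n(Q_\ell),\qquad\Theta(\Phi_n(w,z))\coloneqq(Kz,K^2z,\ldots,K^Nz)\quad((w,z)\in Q_\ell).
\]
Then $Je_d=\Phi_{n*}(\one_{Q_\ell}\euler^{\ii k_K(d)z})$, which has integral zero for $d\in D\setminus\{0\}$. If first $\ell$ and then $n$ is chosen large, then \eqref{eq:universal} holds with $t=1$. Thus, $a$ is universal.

(ii) Let $\Omega=\T^3$. Let $O(b,n)$ be the open set of all $a\in\calA$ which fulfil \eqref{eq:open} for some $r_n>n$ and some $w_n$, $\eta_n$ and $g_n$. If $a\in\calA$, then $a(x,y)-a(0,y)$ is flat at $0$. Hence, its product with $\psi(w/\delta)$ tends to $0$ in $\Cinf(\T^2)$ as $\delta\to0$. So the functions $a$ which do not depend on $x$ in a square centred at $0$ are dense in $\calA$. For such $a$, choose $w_n\neq0$ in the interior of this square and $r>n$ so large that the second summand in \eqref{eq:insert} is supported in the square, away from $0$. With $g_n(y)\coloneqq a(w_n+(0,y/r))$ we see that \eqref{eq:insert} belongs to $O(b,n)$ for all $\eta\in(0,1]$. So $O(b,n)$ is dense.

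If $a$ belongs to all $O(b_{N,K},n)$, then we argue as in (i), with $\tau_K\coloneqq\pi Ks$ and $r_n\to\infty$. This gives \eqref{eq:universal} with $t=\tau_Kr_n^{-2}$, which is less than $\varepsilon$ for large $n$. Thus, $a$ is asymptotically universal.

(iii) Let $M$ be a compact subset of $\R^2$ or of $\T^2\setminus\{0\}$, respectively. The set of all $a$ for which $\partial_xa$ is not flat at any point of $M$ is open. To see that it is dense, choose a smooth real-valued $\chi$ with compact support in $\R^2$ or $\T^2\setminus\{0\}$ and with $\chi=1$ near $M$. Approximate $a$, with all derivatives and uniformly on the support of $\chi$, by real polynomials or trigonometric polynomials $P$ with $\partial_xP\neq0$. Then $a+\chi(P-a)$ tends to $a$ and equals $P$ near $M$, and $\partial_xP$ is nowhere flat. An exhaustion by compact sets and Remark \ref{rem:hormander} complete the proof.
\end{proof}

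\section{Relations between universality, functional calculus and holomorphy}
\label{sect:relations}

For $T\in\calL(L^2(\Omega))$ and $1\leq p\leq\infty$ with conjugate exponent $p'$ we set
\[
\tn{T}_p\coloneqq\sup\bigl\{|\langle Tf,g\rangle|\;\big|\;f,g\in L^1\cap L^\infty,\ \norm{f}_p\leq1,\ \norm{g}_{p'}\leq1\bigr\}\in[0,\infty].
\]
By approximation in $L^2$, it suffices to take $f,g\in\Cc(\Omega)$ here. Hence, if $T$ agrees on $\Cc(\Omega)$ with an operator in $\calL(X_p)$, then $\tn{T}_p$ is at most the norm of this operator. For $m\in\Cb([0,\infty))$ we define
\[
M_p(m)\coloneqq
\begin{cases}
\tn{m(L_a)}_p&\text{in the universal case},\\
\limsup_{t\to0+}\tn{m(tL_a)}_p&\text{in the asymptotically universal case}.
\end{cases}
\]
Since $L_a$ is self-adjoint and commutes with complex conjugation, $M_p(m)=M_{p'}(m)$. By the Riesz--Thorin theorem,
\begin{equation}\label{eq:interpolation}
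M_p(m)\leq M_1(m)=M_\infty(m)\quad(1\leq p\leq\infty).
\end{equation}

\begin{proposition}\label{prop:transfer}
Let $a$ be universal or asymptotically universal, $N\in\N$, $s>0$, and let $F$ and $G$ be trigonometric polynomials on $\T^N$.
\begin{enumerate}
\item If $m\in\Cb([0,\infty))$, $1\leq p\leq\infty$ and $M_p(m)<\infty$, then $|\langle m(s\Lambda_N)F,G\rangle|\leq M_p(m)\norm{F}_p\norm{G}_{p'}$.
\item Let $a$ be universal, $1\leq p<\infty$, $\mu\in\C$ and $c>0$. If $\norm{f-\mu(1-G_p)^{-1}f}_p\geq c\norm{f}_p$ for all $f\in X_p$, then $\norm{F-\mu(1+s\Lambda_N)^{-1}F}_p\geq c\norm{F}_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Definition \ref{defi:universal} with $\varepsilon=1/n$ and $D=\{d\;|\;|d|\leq n\}$, and obtain $E_n$, $J_n$ and $t_n$. By the density of the trigonometric polynomials,
\begin{equation}\label{eq:weyl}
|E_n|^{-1}\int_\Omega J_nh\to\int_{\T^N}h\quad(h\in\mathrm{C}(\T^N)).
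\end{equation}
In particular, $|E_n|^{-1/p}\norm{J_nh}_p\to\norm{h}_p$ for $p<\infty$. Clearly, $\norm{J_nh}_\infty\leq\norm{h}_\infty$. By \eqref{eq:universal}, the spectral measures of $t_nL_a$ for the unit vectors $|E_n|^{-1/2}J_ne_d$ converge weakly to the Dirac measure at $s|d|$. By linearity, this gives
\begin{equation}\label{eq:strong}
|E_n|^{-1/2}\norm{m(t_nL_a)J_nF-J_nm(s\Lambda_N)F}_2\to0\quad(m\in\Cb([0,\infty))).
\end{equation}

(a) By \eqref{eq:weyl} and \eqref{eq:strong}, $|E_n|^{-1}\langle m(t_nL_a)J_nF,J_nG\rangle\to\langle m(s\Lambda_N)F,G\rangle$. The estimate follows.

(b) Let $R\coloneqq(1+L_a)^{-1}$, which is a positive contraction on $L^1$ and $L^\infty$, and let
\[
f_n\coloneqq RJ_nF-J_n(1+s\Lambda_N)^{-1}F.
\]
By \eqref{eq:strong} and the Cauchy--Schwarz inequality, $\int_{E_n}|f_n|=o(|E_n|)$. Outside $E_n$ we have $|f_n|\leq\norm{F}_\infty R\one_{E_n}$, and \eqref{eq:universal} with $d=0$ shows that
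\[
\int_{\Omega\setminus E_n}R\one_{E_n}\leq|E_n|-\langle R\one_{E_n},\one_{E_n}\rangle=o(|E_n|).
\]
As $\norm{f_n}_\infty\leq2\norm{F}_\infty$, we conclude that $\norm{f_n}_p^p=o(|E_n|)$. It remains to apply the hypothesis to $J_nF$, divide by $|E_n|^{1/p}$ and use \eqref{eq:weyl}.
\end{proof}

We will test these inequalities on the Riesz products
\[
F_{N,\zeta}(\theta)\coloneqq\prod_{j=1}^N\bigl(1+\zeta\sqrt{2/N}\cos\theta_j\bigr)\quad(\zeta\in\C,\ \theta\in\T^N).
\]
They play the role of the exponential functions in the theory of the Ornstein--Uhlenbeck semigroup, cf.\ \cite{Wei79,Epp89}.

\begin{lemma}\label{lem:riesz}
Let $1\leq p<\infty$, $p\neq2$. For $\zeta=\alpha+\ii\beta$ with $\alpha,\beta\in\R$ set $\zeta^*\coloneqq(p-1)\alpha-\ii\beta$.
\begin{enumerate}
\item Every $\lambda\in\Sigma_{\varphi_p}$ is of the form $\zeta\zeta^*$.
\item If $p>1$, then $\lim_{N\to\infty}\norm{F_{N,\zeta}}_p\norm{F_{N,\zeta^*}}_{p'}=\euler^{\re(\zeta\zeta^*)}$.
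\item For $m\in\Cb([0,\infty))$ and $s>0$ we have
\[
\lim_{N\to\infty}\int_{\T^N}(m(s\Lambda_N)F_{N,\zeta})F_{N,\zeta^*}=\sum_{l=0}^\infty m(sl)\frac{(\zeta\zeta^*)^l}{l!}.
\]
\item $\limsup_{N\to\infty}\norm{(\Lambda_N-\zeta\zeta^*)F_{N,\zeta}}_p/\norm{F_{N,\zeta}}_p\leq C_p|\zeta|$ where $C_p$ depends only on $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\zeta\zeta^*=(p-1)\alpha^2+\beta^2+\ii(p-2)\alpha\beta$. For $p=1$, these numbers cover the open right half-plane. For $p>1$, the quotient of imaginary and real part takes every value of modulus at most $|p-2|/(2\sqrt{p-1})=\tan\varphi_p$, and the claim follows by homogeneity.

(b) Let $u_j\coloneqq\zeta\sqrt{2/N}\cos\theta_j$. The expansion
\[
|1+u|^p=1+p\re u+\tfrac p2\bigl(|u|^2+(p-2)(\re u)^2\bigr)+O(|u|^3)
\]
gives $\int|1+u_j|^p=1+\frac{p}{2N}((p-1)\alpha^2+\beta^2)+O(N^{-3/2})$. Hence, $\norm{F_{N,\zeta}}_p\to\euler^{\re(\zeta\zeta^*)/2}$. Since $(p'-1)(p-1)^2=p-1$, the norms $\norm{F_{N,\zeta^*}}_{p'}$ have the same limit.

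(c) The products $\prod_{j\in I}\cos\theta_j$, $I\subseteq\{1,\ldots,N\}$, are orthogonal eigenfunctions of $\Lambda_N$, and the eigenvalue is the cardinality of $I$. So the integral equals $\sum_{l=0}^Nm(sl)\binom NlN^{-l}(\zeta\zeta^*)^l$, and dominated convergence applies.

(d) For large $N$ we have $\Lambda_NF_{N,\zeta}=F_{N,\zeta}\sum_{j=1}^N\xi_j$ with $\xi_j\coloneqq u_j/(1+u_j)$ and $|\xi_j|\leq2|\zeta|N^{-1/2}$. Under the probability measure with density $|F_{N,\zeta}|^p/\norm{F_{N,\zeta}}_p^p$, the $\xi_j$ are independent with mean
\[
\int(u_j-u_j^2)(1+p\re u_j)+O(N^{-3/2})=\frac{p\alpha\zeta-\zeta^2}{N}+O(N^{-3/2})=\frac{\zeta\zeta^*}{N}+O(N^{-3/2}).
\]
By the Marcinkiewicz--Zygmund inequality, the $L^p$-norm of $\sum_j(\xi_j-\E\xi_j)$ with respect to this measure is at most $C_p|\zeta|$.
\end{proof}

Part (a) of the next theorem is the counterpart of a result of \cite{GMMST01} on multipliers of the Ornstein--Uhlenbeck operator that are bounded uniformly under dilations.

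\begin{theorem}\label{thm:relations}
Let $a$ be universal or asymptotically universal, and let $p\in[1,\infty]\setminus\{2\}$. Then the following assertions hold.
\begin{enumerate}
\item If $m\in\Cb([0,\infty))$ and $M_p(m)<\infty$, then $m$ extends from $(0,\infty)$ to a holomorphic function on $\Sigma_{\varphi_p}$ which is bounded by $M_p(m)$.
\item If $m(\lambda)=\int\euler^{-t\lambda}\,\dd\mu(t)$ for a complex Borel measure $\mu$ on $[0,\infty)$, then $M_\infty(m)$ is the total variation $\norm{\mu}$.
\item On $X_p$, the semigroup $(S_a(t))_{t\geq0}$ is not holomorphic of any angle larger than $\frac\pi2-\varphi_p$.
\item If $a$ is universal, then $\sigma(-G_p)=\overline{\Sigma_{\varphi_p}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{eq:interpolation} and since $\varphi_q\to\frac\pi2$ as $q\to1$, we may assume that $1<p<\infty$. For $s>0$ consider the entire function
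\[
m_s(\lambda)\coloneqq\euler^{-\lambda/s}\sum_{l=0}^\infty m(sl)\frac{(\lambda/s)^l}{l!}.
\]
Let $\lambda\in\Sigma_{\varphi_p}$ and choose $\zeta$ with $\zeta\zeta^*=\lambda/s$. Proposition \ref{prop:transfer}~(a) with $F=F_{N,\zeta}$ and $G=\overline{F_{N,\zeta^*}}$, together with Lemma \ref{lem:riesz}~(b) and (c), gives $|m_s(\lambda)|\leq M_p(m)$. For $\lambda>0$ we have $m_s(\lambda)=\E\,m(s\Pi)$ with a Poisson variable $\Pi$ of mean $\lambda/s$. As $s\Pi$ has mean $\lambda$ and variance $s\lambda$, we get $m_s(\lambda)\to m(\lambda)$ for $s\to0$. Vitali's theorem yields the extension.

(b) The inequality $M_\infty(m)\leq\norm\mu$ follows from contractivity. Let $g$ be a polynomial and $F_N(\theta)\coloneqq g(N^{-1}\sum_{j=1}^N\cos\theta_j)$. Under the product of the Poisson kernels of radius $\euler^{-t}$, the variables $\cos\theta_j$ are independent with mean $\euler^{-t}$. By the law of large numbers, $(\euler^{-t\Lambda_N}F_N)(0)\to g(\euler^{-t})$ for all $t\geq0$. Thus, Proposition \ref{prop:transfer}~(a) gives
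\[
\Bigl|\int g(\euler^{-t})\,\dd\mu(t)\Bigr|=\lim_{N\to\infty}|(m(\Lambda_N)F_N)(0)|\leq M_\infty(m)\max_{[-1,1]}|g| .
\]
Since the polynomials are dense in $\mathrm{C}([-1,1])$, this implies $\norm\mu\leq M_\infty(m)$.

(c) Suppose that the semigroup is holomorphic of angle $\theta>\frac\pi2-\varphi_p$. Choose $\zeta\in\Sigma_\theta$ with $\arg\zeta>\frac\pi2-\varphi_p$. By the identity theorem, the extension at $t\zeta$ agrees with $\euler^{-t\zeta L_a}$ on $\Cc(\Omega)$ for all $t>0$. Hence, $M_p(m)<\infty$ for $m(\lambda)\coloneqq\euler^{-\zeta\lambda}$. This function is unbounded on $\Sigma_{\varphi_p}$, which contradicts (a).

(d) By Proposition \ref{prop:semigroup}~(c), it suffices to show that every $\lambda\in\Sigma_{\varphi_p}$ belongs to $\sigma(-G_p)$. Set
\[
T_p\coloneqq(-G_p-\lambda)(1-G_p)^{-1}=\id-(1+\lambda)(1-G_p)^{-1}.
\]
This operator is invertible if $\lambda\notin\sigma(-G_p)$.

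Let $p<\infty$ and suppose that $\norm{T_pf}_p\geq c\norm f_p$ for some $c>0$ and all $f\in X_p$. By Proposition \ref{prop:transfer}~(b), for all $s>0$, $N\in\N$ and trigonometric polynomials $F$,
\[
c\norm F_p\leq\norm{(1+s\Lambda_N)^{-1}(s\Lambda_N-\lambda)F}_p\leq s\norm{(\Lambda_N-\lambda/s)F}_p .
\]
Write $\lambda=\zeta\zeta^*$ and take $F=F_{N,\zeta/\sqrt s}$. Lemma \ref{lem:riesz}~(d) gives $c\leq C_p|\zeta|\sqrt s$ for all $s>0$, a contradiction. So $T_p$ is not bounded below.

Finally, $\int(T_1f)g=\int f\,T_\infty g$ for $f\in X_1$ and $g\in X_\infty$ by Proposition \ref{prop:semigroup}~(b). If $T_\infty$ were invertible, then $T_1$ would be bounded below because $X_\infty$ is norming for $X_1$. This has just been excluded.
\end{proof}

\section{Applications and Consequences}
\label{sect:applications}

\subsection{Lunardi's problem}

We can now state our main theorem.

\begin{theorem}\label{thm:main}
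For all $a$ in a residual subset of $\calS(\R^2)$, the vector fields $A=\partial_x$ and $B_a=\partial_y+a(x,y)\partial_z$ fulfil H\"ormander's condition at every point of $\R^3$, and the semigroup $(S_a(t))_{t\geq0}$ generated by $A^2+B_a^2$ has the following properties.
\begin{enumerate}
\item On $\Cb(\R^3)$ and on $L^1(\R^3)$, the operator $\int S_a(t)\,\dd\mu(t)$ has norm $\norm\mu$ for every complex Borel measure $\mu$ on $[0,\infty)$. In particular,
\[
\norm{S_a(t)-S_a(s)}=2\quad(t,s\geq0,\ t\neq s).
\]
On both spaces the spectrum of the generator is the closed left half-plane.
\item On $L^p(\R^3)$, $1<p<\infty$, $p\neq2$, the semigroup is holomorphic of angle $\frac\pi2-\varphi_p$ and of no larger angle. The spectrum of the generator is $-\overline{\Sigma_{\varphi_p}}$.
\item Let $1\leq p<\infty$, $p\neq2$ and $m\in\Cb([0,\infty))$. If $m(L_a)$ is bounded on $L^p(\R^3)$, then $m$ extends holomorphically to $\Sigma_{\varphi_p}$, and the extension is bounded by $\norm{m(L_a)}_{\calL(L^p)}$.
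\end{enumerate}
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:generic}~(a), Theorem \ref{thm:relations}, \eqref{eq:interpolation} and Proposition \ref{prop:semigroup}.
\end{proof}

In particular, $(A^2+B_a^2)S_a(t)$ is unbounded in the supremum norm for every $t>0$. So the finiteness hypothesis in the derivative estimates of \cite{KS87,Kus03} cannot be omitted. The next remark shows that non-compactness is not the cause.

\begin{remark}\label{rem:T4}
Properties (a)--(c) also occur for two smooth divergence-free vector fields on $\T^4$. Denote the fourth coordinate by $v$ and let $a$ depend on $v$ as a parameter. Proposition \ref{prop:semigroup}, Definition \ref{defi:universal} and Section \ref{sect:relations} apply to this situation without change. Enumerate the triples $(N,K,r)\in\N^3$ by $l\in\N$. Choose real-valued $\psi_l\in\Cinf(\T)$ with disjoint supports such that $\psi_l=1$ on an open interval $I_l$, and set
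\[
a(w,v)\coloneqq\sum_{l=1}^\infty\psi_l(v)\frac{r_l}{q_l}\,b_{N_l,K_l}(r_lw)
\]
where $q_l\in\N$ is so large that the $l$-th summand has $\mathrm{C}^l$-norm at most $2^{-l}$. On functions of the form $\one_{I_l}(v)u(r_lw,q_lz)$, the operator $L_a$ acts as $r_l^2L_{b_{N_l,K_l}}$ acts on $u$. Given $N$ and $s$, let $l$ be the index of $(N,K,\lceil\sqrt{\pi Ks}\rceil)$ for large $K$. Corollary \ref{cor:digits}, with $E\coloneqq\T^3\times I_l$ and $\Theta\coloneqq(Kq_lz,\ldots,K^Nq_lz)$, shows that $a$ is universal.
\end{remark}

\subsection{H\"ormander's condition}

On $\T^3$ we can characterise the coefficients for which holomorphy is stable. The implication (a)$\Rightarrow$(b) below is known.

\begin{theorem}\label{thm:torus}
Let $a_0\in\Cinf(\T^2)$. Then the following assertions are equivalent.
\begin{enumerate}
\item $A$ and $B_{a_0}$ fulfil H\"ormander's condition at every point of $\T^3$.
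\item $(S_a(t))_{t\geq0}$ is holomorphic on $\mathrm{C}(\T^3)$ for all $a$ in a neighbourhood of $a_0$ in $\Cinf(\T^2)$.
\end{enumerate}
If they fail, then every neighbourhood of $a_0$ contains a function $a$ with the following properties. H\"ormander's condition holds outside a single circle,
\[
\limsup_{t\to0+}\norm{S_a(t)-S_a(ct)}_{\calL(\mathrm{C}(\T^3))}=2\quad(c>1),
\]
the semigroup is not holomorphic on $\mathrm{C}(\T^3)$ or $L^1(\T^3)$, and its largest angle of holomorphy on $L^p(\T^3)$ is $\frac\pi2-\varphi_p$ for all $1<p<\infty$.
\end{theorem}

\begin{proof}
``(a)$\Rightarrow$(b)'' By compactness, H\"ormander's condition holds everywhere for all $a$ near $a_0$. For such $a$, let $\delta$ be the associated control distance and $V(\xi,r)$ the volume of its balls. By \cite{JS86}, the heat kernel fulfils
\[
|\partial_tp_t(\xi,\xi')|\leq\frac{C}{t\,V(\xi,\sqrt t)}\,\euler^{-\delta(\xi,\xi')^2/(Ct)}\quad(0<t\leq1),
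\]
and by \cite{NSW85}, $V(\xi,2r)\leq CV(\xi,r)$. Integration over $\xi'$ gives $\norm{G_\infty S_a(t)}\leq C'/t$ for $0<t\leq1$. This implies holomorphy by \cite[Theorem II.4.6]{EN00}, applied to a rescaled semigroup.

``(b)$\Rightarrow$(a)'' and the addendum. Suppose that (a) fails. By Remark \ref{rem:hormander} and a translation, we may assume that $a_0\in\calA$. By Theorem \ref{thm:generic}~(b), every neighbourhood of $a_0$ contains an asymptotically universal $a$ for which H\"ormander's condition holds outside a circle. The remaining properties follow from Proposition \ref{prop:semigroup}~(c), Theorem \ref{thm:relations}~(c), and Theorem \ref{thm:relations}~(b) applied to the difference of the Dirac measures at $1$ and $c$.
\end{proof}

\subsection{Cosine families}

By d'Alembert's formula, each of $A^2$ and $B_a^2$ generates a cosine family of contractions on $X_p$, which is locally $\tco$-bi-continuous for $p=\infty$, see \cite[Section 6.4]{KS26}. For $a=0$, their sum still generates a once integrated cosine family, by Poisson's formula for the wave equation in the plane. In general, no number of integrations suffices.

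\begin{corollary}
Let $a$ be as in Theorem \ref{thm:main}, $p\in[1,\infty]\setminus\{2\}$ and $\alpha\geq0$. Then $G_p$ does not generate an exponentially bounded $\alpha$-times integrated cosine family on $X_p$ which is strongly continuous or, for $p=\infty$, locally $\tco$-bi-continuous.
\end{corollary}

\begin{proof}
The Laplace transform of such a family would be $\lambda^{1-\alpha}(\lambda^2-G_p)^{-1}$ on a half-plane $\re\lambda>\omega$. So the square roots of the points of $\sigma(G_p)$ would have bounded real parts. This is false for $\sigma(G_p)=-\overline{\Sigma_{\varphi_p}}$ because $\varphi_p>0$.
\end{proof}

\end{document}
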